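\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\qftp}{qftp}

\title{On symmetric indivisibility of ultrahomogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

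\begin{document}

\begin{abstract}
A relational structure is \emph{indivisible} if, whenever its points are colored red and blue, one of the colors contains a copy of it. It is \emph{symmetrically indivisible} if the copy can be chosen so that all of its automorphisms extend to the whole structure. Hasson, Kojman and Onshuus asked whether the second property holds whenever the copy can be chosen to be elementary. Meir's counterexample is not homogeneous, and we take up the question for ultrahomogeneous structures in a finite language. We construct a finitely bounded, indivisible, ultrahomogeneous structure with no proper symmetrically embedded copy. In fact, no non-realized type over a model of its theory is definable. In the opposite direction, we prove that every indivisible Fra\"iss\'e limit with free amalgamation in a finite binary language is symmetrically indivisible. It follows that the two properties coincide for ultrahomogeneous graphs.
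\end{abstract}

\maketitle

\section{Introduction}

By a \emph{copy} of a relational structure $\cM$ we mean a substructure isomorphic to $\cM$, and $\cM$ is \emph{indivisible} if one class of every partition of $\cM$ in two contains a copy. The central examples are ultrahomogeneous. They include the random graph and the generic $K_n$-free graphs (\cite{He71}, \cite{KoRo86}, \cite{ElSa89}), as well as many of Henson's directed graphs (\cite{ElSa93}). Sauer \cite{Sa03} determined which Fra\"iss\'e limits with free amalgamation in a finite binary language are indivisible; see also \cite{Sa20}.

These results say nothing about the position of the monochromatic copy inside the structure. Following the symmetrized Ramsey theorems of \cite{GeKo11}, two ways of controlling that position were proposed in \cite{HKO11}.

\begin{definition}
A substructure $\cN\subseteq\cM$ is \emph{symmetrically embedded} if each member of $\aut(\cN)$ is the restriction of a member of $\aut(\cM)$.

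The structure $\cM$ is \emph{symmetrically indivisible} if one class of every partition of $\cM$ in two contains a symmetrically embedded copy. It is \emph{elementarily indivisible} if one class always contains a copy which is an elementary substructure.
\end{definition}

Hasson, Kojman and Onshuus asked whether every elementarily indivisible structure is symmetrically indivisible. Meir \cite{Me16} used lexicographic products to show that the answer is no, and later constructed a rigid elementarily indivisible structure \cite{Me22}. The counterexample in \cite{Me16} is built from a structure with a single $1$-type and infinitely many orbits, and the coloring is defined from those orbits. So it depends on a failure of homogeneity, and leaves open the case in which indivisibility is usually studied.

An ultrahomogeneous structure in a finite relational language eliminates quantifiers, so all of its copies are elementary. For such structures the question becomes the following.

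\begin{question}\label{q:main}
Is every countable indivisible ultrahomogeneous structure in a finite relational language symmetrically indivisible?
\end{question}

In Section \ref{sec:negative} we show that the answer is negative, and that \emph{every} coloring which uses both colors may be a witness.

\begin{theorem}\label{thm:negative}
There is a countable, finitely bounded, ultrahomogeneous structure $\cM$, in a language with two relation symbols, such that:
\begin{enumerate}[label=(\arabic*)]
\item $\cM$ is indivisible, and hence elementarily indivisible.
\item No non-realized $1$-type over a model of $\Th(\cM)$ is definable.
\item If $\cN\subsetneq\cM$ is a copy of $\cM$, then the automorphisms of $\cN$ which extend to automorphisms of $\cM$ form a meagre subset of $\aut(\cN)$.
\end{enumerate}
In particular, no proper copy of $\cM$ is symmetrically embedded, and $\cM$ is not symmetrically indivisible.
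\end{theorem}

Clause (2) is the reason for clause (3), and we are not aware of an earlier ultrahomogeneous structure in a finite language with this property. Kubi\'s and Shelah \cite{KuSh20} found ultrahomogeneous structures $\cM$ with a substructure whose automorphism group does not embed in $\aut(\cM)$. That obstruction cannot apply to a copy of $\cM$. Ours comes from social choice. Each point of $\cM$ arranges the other points in a binary tree. A definable type must aggregate the trees of finitely many parameters, so it follows a dictator among them, and the structure is designed to make this impossible. The dictator is found as in Arrow's theorem \cite{Ar51}, of which versions for trees are known (e.g.\ \cite{BMP92}). We prove the small case that we need.

In Section \ref{sec:positive} we show that the answer to Question \ref{q:main} is positive throughout the class covered by Sauer's theorem. Ranks are introduced in Definition \ref{def:rank}.

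\begin{theorem}\label{thm:positive}
Let $\cM$ be the Fra\"iss\'e limit of a free amalgamation class in a finite binary language. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\cM$ is indivisible.
\item $\cM$ is transitive and its ranks are linearly ordered by inclusion.
\item $\cM$ is symmetrically indivisible.
\item One class of every partition of $\cM$ in two contains a copy $\cN$ for which there is a group homomorphism $\aut(\cN)\to\aut(\cM)$ sending each automorphism to an extension of it.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is due to El-Zahar and Sauer \cite{ElSa93} for directed graphs and to Sauer \cite{Sa03} in general, and our use of ranks and of dense families of types is modeled on their arguments. Clauses (3) and (4) are the new part. Particular symmetrically indivisible structures, the random graph among them, were treated in \cite{GeKo11} and \cite{HKO11}.

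Both theorems rest on a link between symmetric embeddings and definable types, which we establish in Section \ref{sec:extending}. They do not amount to a classification, and we leave the following open.

\begin{question}\label{q:open}
Does Question \ref{q:main} have a positive answer for all binary structures? Does it for all free amalgamation classes, in any arity?
\end{question}

\subsection{Preliminaries}

All languages are finite and relational, and structures are countable unless stated otherwise. A language is \emph{binary} if its symbols have arity at most two. We use one letter for a structure and its universe, and regard subsets as substructures. The group $\aut(\cM)$ carries the topology of pointwise convergence, in which it is a Polish group. The pointwise stabilizer of $A$ is denoted by $\aut(\cM/A)$.

\begin{definition}
A structure $\cM$ is \emph{ultrahomogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if its age is obtained by forbidding finitely many finite substructures. When an ultrahomogeneous $\cM$ is fixed, we call a structure \emph{admissible} if its age is contained in $\age(\cM)$.
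\end{definition}

We use Fra\"iss\'e theory as presented in \cite[Chapter 7]{Ho93}. In particular, an ultrahomogeneous $\cM$ is $\aleph_0$-categorical and eliminates quantifiers. Moreover, if $B$ is admissible and $A\subseteq B$ is finite, then every embedding $A\to\cM$ extends to an embedding $B\to\cM$. We call this the \emph{extension property}.

\begin{definition}\label{def:definable}
Let $x$ be a point outside $\cN$ in a structure containing $\cN$, and let $A\subseteq\cN$ be finite. We say that $x$ is \emph{$A$-invariant over $\cN$} if for all tuples $\bar b,\bar b'$ from $\cN$,
\[\qftp(\bar b/A)=\qftp(\bar b'/A)\implies \qftp(x,\bar b)=\qftp(x,\bar b').\]
We say that $x$ has a \emph{definable type} over $\cN$ if this holds for some finite $A$.
\end{definition}

\begin{remark}\label{rem:definable}
For elementary extensions of models of $\Th(\cM)$, with $\cM$ ultrahomogeneous, this is the usual notion of a definable type. Indeed, by quantifier elimination only the finitely many atomic formulas need definitions, and there are only finitely many types of a given length over a finite set.
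\end{remark}

\section{Extension of automorphisms}\label{sec:extending}

\subsection{A necessary condition}

\begin{lemma}\label{lem:meagre}
Let $\cN\subseteq\cM$, where $\cN$ is ultrahomogeneous, and suppose that some $x\in\cM\setminus\cN$ does not have a definable type over $\cN$. Then the automorphisms of $\cN$ which extend to automorphisms of $\cM$ form a meagre subset of $\aut(\cN)$.
\end{lemma}

\begin{proof}
For $y\in\cM$ let
\[X_y:=\{\sigma\in\aut(\cN)\mid \qftp(x,\bar b)=\qftp(y,\sigma\bar b)\text{ for all }\bar b\text{ from }\cN\}.\]
These countably many sets are closed, and every automorphism which extends lies in one of them. So it suffices to show that each has empty interior.

Suppose $\sigma\aut(\cN/A)\subseteq X_y$ for some $\sigma$ and some finite $A$. For $\tau\in\aut(\cN/A)$ we have $\sigma\tau\in X_y$ and $\sigma\in X_y$, so
\[\qftp(x,\bar b)=\qftp(y,\sigma\tau\bar b)=\qftp(x,\tau\bar b).\]
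Since $\cN$ is ultrahomogeneous, $x$ is $A$-invariant over $\cN$, a contradiction.
\end{proof}

\subsection{A sufficient condition}\label{subsec:sufficient}

In this subsection $\cM$ is the Fra\"iss\'e limit of a free amalgamation class $\cK$ in a binary language. Two distinct points are \emph{adjacent} if some relation holds between them, and a structure is \emph{irreducible} if any two of its points are adjacent. The \emph{free amalgam} of two structures over their intersection is their union with no further adjacencies.

\begin{remark}\label{rem:irreducible}
If $x,y\in B$ are distinct and non-adjacent, then $B$ is the free amalgam of $B\setminus\{x\}$ and $B\setminus\{y\}$. By induction, a structure is admissible if and only if its finite irreducible substructures belong to $\cK$. In particular, free amalgams of admissible structures, finite or not, are admissible.
\end{remark}

\begin{definition}
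Let $\cN\cong\cM$. A \emph{tame extension} of $\cN$ is an admissible structure $\cS\supseteq\cN$ in which every point of $\cS\setminus\cN$ has a definable type over $\cN$.

A tame extension $\cS$ is \emph{generic} if for every finite $F\subseteq\cS\setminus\cN$, every one-point extension of $\cN\cup F$ which is a tame extension of $\cN$ embeds in $\cS$ over $\cN\cup F$.
\end{definition}

Note that for a given $F$ there are only countably many such one-point extensions, up to isomorphism over $\cN\cup F$. The next proof is a variant of the familiar Kat\v etov tower (cf.\ \cite{KuMa17}), with definable types in place of finitely supported ones.

\begin{lemma}\label{lem:generic}
If $\cS$ is a generic tame extension of $\cN$, then there is a homomorphism $\aut(\cN)\to\aut(\cS)$ sending each automorphism to an extension of it.
\end{lemma}

\begin{proof}
By back and forth, any two generic tame extensions of $\cN$ are isomorphic over $\cN$. So it suffices to construct one for which the conclusion holds.

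Put $\cS_0:=\cN$. Given $\cS_i$, consider all pairs $(F,r)$, where $F\subseteq\cS_i\setminus\cN$ is finite and $r$ is the isomorphism type over $\cN\cup F$ of a one-point extension of $\cN\cup F$ which is tame over $\cN$. For each such pair add a new point $z_{i,F,r}$, related to $\cN\cup F$ as $r$ prescribes and adjacent to nothing else. Call the result $\cS_{i+1}$. It is countable, and it is admissible by Remark \ref{rem:irreducible}. Clearly $\bigcup_i\cS_i$ is a generic tame extension.

Automorphisms of $\cN$ carry definable types to definable types. Hence an action of $\aut(\cN)$ on $\cS_i$, extending the one on $\cN$, permutes the pairs $(F,r)$. Setting $\sigma(z_{i,F,r}):=z_{i,\sigma F,\sigma r}$ extends it to an action on $\cS_{i+1}$ by automorphisms.
\end{proof}

\section{An indivisible structure with no proper symmetrically embedded copy}\label{sec:negative}

In this section we prove Theorem \ref{thm:negative}.

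\subsection{The construction}

A \emph{tree} on a finite set $X$ is a rooted binary tree whose set of leaves is $X$. For distinct $y,z,w\in X$ we write $yz|w$ if the smallest subtree containing $y$ and $z$ omits $w$, and we then call $w$ the \emph{outlier} of $\{y,z,w\}$. Every triple has exactly one outlier, and we identify the tree with this ternary relation. A tree on an infinite set is a ternary relation whose finite restrictions are trees.

Trees are the binary branching $C$-relations, and are axiomatized by universal sentences in four variables (see e.g.\ \cite{BJP16}). They satisfy the rule
\begin{equation}\label{eq:rule}
pq|r\ \text{ and }\ qr|s\implies pr|s,
\end{equation}
since under the first assumption $\{p,r\}$ and $\{q,r\}$ generate the same subtree. Finite trees have strong amalgamation. Indeed, a new leaf is attached by subdividing an edge or by adding a new root, and two such attachments can be made one after the other.

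\begin{notation}
We describe small trees by brackets, as in $(((pq)r)s)$. A tree of the form $((pq)(rs))$ is \emph{balanced}, and $\{p,q\}$ and $\{r,s\}$ are its \emph{blocks}. The \emph{join} of two trees on disjoint sets is obtained by placing them under a new root. If one of the sets is empty, the join is the other tree.
\end{notation}

\begin{definition}\label{def:class}
Let $\cL:=\{C,P\}$, where $C$ has arity $4$ and $P$ has arity $6$. Let $\cK$ be the class of finite $\cL$-structures $B$ satisfying the following.
\begin{itemize}
\item For each $a\in B$, the relation $C(a;\cdot,\cdot,\cdot)$ is a tree on $B\setminus\{a\}$. We denote it by $T_a$.
\item Call $(\{a,b\},Q)$ a \emph{tie} if $a\ne b$, the set $Q\subseteq B\setminus\{a,b\}$ has four elements, and $T_a$ and $T_b$ induce the same balanced tree on $Q$. For each tie, one of the two blocks is \emph{chosen}. The relation $P(a,b;y,z;u,v)$ holds exactly when $(\{a,b\},\{y,z,u,v\})$ is a tie with chosen block $\{y,z\}$.
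\end{itemize}
\end{definition}

\begin{lemma}
$\cK$ is a Fra\"iss\'e class, and is defined by finitely many forbidden substructures.
\end{lemma}

\begin{proof}
Membership in $\cK$ is decided by the substructures with at most six points. To amalgamate $B_1$ and $B_2$ over $B_0=B_1\cap B_2$, first amalgamate the two trees $T_a$ for each $a\in B_0$. For every other $a$, extend $T_a$ arbitrarily to $(B_1\cup B_2)\setminus\{a\}$. Ties lying in $B_1$ or in $B_2$ keep their chosen blocks, and for the remaining ties we choose arbitrarily. Taking $B_0=\emptyset$ gives joint embedding.
\end{proof}

For the rest of this section, $\cM$ is the Fra\"iss\'e limit of $\cK$.

\subsection{Indivisibility}

\begin{lemma}\label{lem:typesets}
If $A\subseteq\cM$ is finite and $c\in\cM\setminus A$, then the set of realizations of $\qftp(c/A)$ contains a copy of $\cM$.
\end{lemma}

\begin{proof}
Let $B\cong\cM$ be disjoint from $A$. We define a structure on $A\cup B$. For $a\in A$, take the tree $T_a$ of $A\cup\{c\}$ and replace the leaf $c$ by any tree on $B$. For $b\in B$, take the join of $T_c\upharpoonright A$ and the tree $T_b$ of $B$.

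Ties lying in $B$ keep their chosen blocks. A tie lying in some $A\cup\{b\}$ corresponds to a tie of $A\cup\{c\}$, and we copy the choice made there. All other choices are arbitrary.

The result is admissible, it contains $B$ as a substructure, and every point of $B$ realizes $\qftp(c/A)$. By the extension property it embeds in $\cM$ over $A$.
\end{proof}

The deduction of indivisibility from such a lemma is standard.

\begin{proposition}\label{prop:indivisible}
$\cM$ is indivisible.
\end{proposition}

\begin{proof}
Color $\cM$ red and blue, and try to embed $\cM$ in the red part one point at a time. At each step, the possible images of the next point are the realizations of some $\qftp(c/A)$ with $A$ finite and $c\notin A$. If one of them is always red, we obtain a red copy. Otherwise, at some step all of them are blue, and Lemma \ref{lem:typesets} gives a blue copy.
\end{proof}

\subsection{Absence of definable types}

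\begin{proposition}\label{prop:nodef}
If $\cM\cup\{x\}$ is an admissible structure with $x\notin\cM$, then $x$ does not have a definable type over $\cM$.
\end{proposition}

\begin{proof}
Assume that $x$ is $A$-invariant over $\cM$. Enlarging $A$, we may assume $A\neq\emptyset$. Fix a linear order on $A$ and a tree $t^A$ on $A$.

A \emph{profile} on a set $X$ is a family $t=(t_a)_{a\in A}$ of trees on $X$. Given a profile on a set $X$ with three or four elements, disjoint from $A$, we extend $A$ to a structure $A*t\in\cK$ on $A\cup X$ as follows.
\begin{enumerate}[label=(\alph*)]
\item For $a\in A$, the tree of $a$ is the join of $T_a\upharpoonright(A\setminus\{a\})$ and $t_a$.
\item For $y\in X$, the tree of $y$ is the join of $t^A$ and some tree $r_y$ on $X\setminus\{y\}$.
\item Ties lying in $A$ keep their chosen blocks. For any other tie $(\{d,e\},Q)$ with $Q\cap A\ne\emptyset$, we choose the block containing the least element of $Q\cap A$.
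\item The remaining ties have $Q=X$ and $d,e\in A$. For these we choose either block.
\end{enumerate}
If $|X|=3$, there is only one possible $r_y$ in (b), and there are no ties as in (d). So $A*t$ is determined by $t$, and every isomorphism between profiles on three points extends, by the identity on $A$, to an isomorphism of the corresponding structures. If $|X|=4$, then whatever is done in (b) and (d), the substructure on $A\cup Y$ is $A*(t\upharpoonright Y)$ for each triple $Y\subseteq X$.

By the extension property we may regard any $A*t$ as a substructure of $\cM$ containing $A$. Then $T_x$ induces a tree on $X$. By invariance, the outlier which $T_x$ assigns to a triple $Y\subseteq X$ depends only on $t\upharpoonright Y$, and this dependence respects isomorphisms of profiles.

Given $S\subseteq A$, consider the profile on $\{p,q,r\}$ in which the members of $S$ have outlier $p$ and the members of $A\setminus S$ have outlier $q$. We say that $S$ \emph{wins}, \emph{loses} or \emph{draws} according as $T_x$ has outlier $p$, $q$ or $r$. If all members of $A$ have the same outlier on a triple, then transposing the other two points preserves the profile, so $T_x$ has that outlier too. Thus $A$ wins and $\emptyset$ loses.

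\medskip
\noindent\emph{Claim 1.} No set draws.

\smallskip
\noindent\emph{Proof of Claim.} Suppose $S$ draws. On $\{p,q,r,s\}$ give the members of $S$ the tree $(((pq)r)s)$, and all others the tree $(((ps)q)r)$. The outliers are:
\[
\begin{array}{c|ccc}
 & S & A\setminus S & T_x\\ \hline
\{p,q,r\} & r & r & r\\
\{p,q,s\} & s & q & p\\
\{p,r,s\} & s & r & p
\end{array}
\]
So $T_x$ satisfies $sq|p$ and $qp|r$. By \eqref{eq:rule} it satisfies $sp|r$, which contradicts the last row.

\medskip
\noindent\emph{Claim 2.} If $S$ and $S'$ are disjoint and both lose, then $S\cup S'$ loses.

\smallskip
\noindent\emph{Proof of Claim.} Give the members of $S$ the tree $((qr)(ps))$, the members of $S'$ the tree $(((pq)s)r)$, and all others the tree $(((pq)r)s)$. The outliers are:
\[
\begin{array}{c|ccc}
 & S & S' & A\setminus(S\cup S')\\ \hline
\{p,q,r\} & p & r & r\\
\{q,r,s\} & s & r & s\\
\{p,r,s\} & r & r & s
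\end{array}
\]
Since $S$ loses, $T_x$ satisfies $pq|r$. Since $S'$ loses, it satisfies $qr|s$. By \eqref{eq:rule} it satisfies $pr|s$, and by the last row this says that $S\cup S'$ loses.

\medskip
As $A$ is finite and does not lose, Claim 2 gives an $a\in A$ such that $\{a\}$ does not lose. By Claim 1, $\{a\}$ wins. On $X=\{y,z,u,v\}$ define
\[t_a:=((yz)(uv)),\qquad t_b:=((yu)(zv))\ \text{ for }b\in A\setminus\{a\}.\]
Let $g$ be the permutation of $A\cup X$ which exchanges $y$ with $u$, exchanges $z$ with $v$, and fixes $A$ pointwise. It preserves every tree of the profile. It exchanges the blocks of $t_a$, and fixes each block of $t_b$ for $b\neq a$.

In forming $A*t$, let $r_w$ have outlier $g(w)$ for each $w\in X$. Then $g$ carries $r_w$ to $r_{g(w)}$. The choices in (c) are clearly preserved by $g$. No tie in (d) involves $a$, because $t_a\ne t_b$ for $b\neq a$. So these ties have blocks $\{y,u\}$ and $\{z,v\}$, and their choices are preserved as well. Hence $g$ is an automorphism of $A*t$.

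On each triple from $X$, the trees $((yz)(uv))$ and $((yu)(zv))$ have different outliers. Since $\{a\}$ wins, $T_x\upharpoonright X=t_a$. Therefore $(\{x,a\},X)$ is a tie, and exactly one of
\[P(x,a;y,z;u,v),\qquad P(x,a;u,v;y,z)\]
holds. But $g$ shows that $(a,y,z,u,v)$ and $(a,u,v,y,z)$ have the same quantifier-free type over $A$. This contradicts the $A$-invariance of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Clause (1) follows from Proposition \ref{prop:indivisible} and quantifier elimination.

For (2), let $x$ realize a non-realized definable type over a model of $\Th(\cM)$ of any cardinality. By Remark \ref{rem:definable}, $x$ is $A$-invariant over that model for some finite $A$. A countable elementary submodel containing $A$ is isomorphic to $\cM$, and $x$ is $A$-invariant over it. This contradicts Proposition \ref{prop:nodef}.

For (3), take $x\in\cM\setminus\cN$. By Proposition \ref{prop:nodef}, applied to $\cN\cup\{x\}$, the type of $x$ over $\cN$ is not definable. Now apply Lemma \ref{lem:meagre}.

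By the Baire category theorem, no proper copy is symmetrically embedded. If a coloring uses both colors, then every monochromatic copy is proper.
\end{proof}

The lexicographic product of \cite{Me16} shows that having proper symmetrically embedded copies is not enough either.

\begin{example}
Let $X$ be a pure countably infinite set. The product $X[\cM]^s$ consists of infinitely many disjoint copies of $\cM$, which are the classes of an equivalence relation $s$. It is ultrahomogeneous, and it is indivisible because $X$ and $\cM$ are. Deleting one class gives a proper symmetrically embedded copy.

Now use both colors in every class, and let $\cN$ be a monochromatic copy. A class $\cN_0$ of $\cN$ is a proper subset of a class $\cM_0$ of $X[\cM]^s$. By Theorem \ref{thm:negative}, some automorphism of $\cN_0$ does not extend to $\cM_0$. Together with the identity on $\cN\setminus\cN_0$, it gives an automorphism of $\cN$ which does not extend to $X[\cM]^s$. So $X[\cM]^s$ is not symmetrically indivisible.
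\end{example}

\section{Symmetric indivisibility under free amalgamation}\label{sec:positive}

In this section we prove Theorem \ref{thm:positive}. We return to the setting of Subsection \ref{subsec:sufficient}: $\cM$ is the limit of a free amalgamation class $\cK$ in a binary language. If $\cM$ has two non-isomorphic points, then all four clauses of the theorem fail. So we assume that $\cM$ is transitive. For distinct points $x,y$ we write $e(x,y)$ for $\qftp(x,y)$.

\subsection{Ranks}

\begin{definition}\label{def:rank}
A \emph{type} over a finite set $E\subseteq\cM$ is a function on $E$ of the form $w\mapsto e(x,w)$, where $x\in\cM\setminus E$. The set of all $x\in\cM\setminus E$ giving the type $p$ is denoted by $p(\cM)$.

The \emph{rank} of $p$ is $\rho(p):=\age(p(\cM))$, and the \emph{ranks of $\cM$} are the ranks of all types. A \emph{refinement} of $p$ is a type which extends $p$ and has the same rank.
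\end{definition}

By the extension property, $\age(B)\subseteq\rho(p)$ if and only if the structure on the disjoint union $E\cup B$ in which every point of $B$ has type $p$ is admissible. By Remark \ref{rem:irreducible}, every rank is therefore a free amalgamation class. Extending a type can only decrease its rank, and the empty type has rank $\cK$.

\begin{lemma}\label{lem:ranks}
Let $p$ be a type over $E$.
\begin{enumerate}[label=(\arabic*)]
\item If $E'\supseteq E$ is finite, then extending $p$ by non-adjacency to $E'\setminus E$ gives a refinement of $p$.
\item If $s$ is a rank and $s\subseteq\rho(p)$, then $p$ has an extension of rank $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), given $B\in\rho(p)$, take the free amalgam of $E\cup B$ and $E'$ over $E$.

For (2), let $q$ be a type of rank $s$ over a set $D$. Applying an automorphism, we may assume that $D$ is disjoint from $E$ and that no point of $D$ is adjacent to a point of $E$. An irreducible set cannot meet both $D$ and $E$. Hence $p\cup q$ is a type of rank $\rho(p)\cap\rho(q)=s$.
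\end{proof}

We include the argument of El-Zahar and Sauer for the implication (1)$\Rightarrow$(2). It uses the following case of the Ne\v set\v ril--R\"odl theorem.

\begin{fact}[\cite{NeRo77}]\label{fact:NR}
Let $\mathcal C$ be a free amalgamation class with only one one-point structure up to isomorphism. For every $B\in\mathcal C$ and $k<\omega$ there is a member of $\mathcal C$ in which every $k$-coloring of the points has a monochromatic copy of $B$.
\end{fact}

\begin{proposition}\label{prop:necessary}
If $\cM$ is indivisible, then its ranks are linearly ordered by inclusion.
\end{proposition}

\begin{proof}
Suppose $r,s$ are ranks, $B\in r\setminus s$ and $B'\in s\setminus r$. Enumerate $\cM$ as $(m_j)_{j<\omega}$. For $n\le j$ let $\rho_n(m_j)$ be the rank of the type of $m_j$ over $\{m_i\mid i<n\}$. This rank decreases as $n$ grows. Color $m_j$ red if for some $n\leq j$ the class $\rho_n(m_j)$ contains $B$ but not $B'$, and blue otherwise.

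Let $\cN$ be a copy of $\cM$. There is a type $p$ of rank $r$, over a subset of $\cN$, such that $\cN\cap p(\cM)$ has age $r$. Choose $n$ so that $\{m_i\mid i<n\}$ contains the domain of $p$. Removing these $n$ points from $\cN\cap p(\cM)$ does not change its age, since $r$ is closed under disjoint unions. The remaining points fall into finitely many types over $\{m_i\mid i<n\}$. By Fact \ref{fact:NR}, one of the parts contains a copy of $B$. A point $x$ of this part satisfies $B\in\rho_n(x)\subseteq r$, so it is red.

In the same way, we find $x'\in\cN$ and $n'$ such that $\rho_{n'}(x')$ contains $B'$ but not $B$. Then the earlier ranks of $x'$ contain $B'$ and the later ones omit $B$, so $x'$ is blue. Thus no copy is monochromatic.
\end{proof}

\subsection{Dense families of types}

\begin{definition}
Let $R\subseteq\cM$. A family $\cD$ of types is \emph{$R$-dense} if for every $p\in\cD$:
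\begin{enumerate}[label=(D\arabic*)]
\item $p(\cM)\cap R\neq\emptyset$.
\item Every refinement of $p$ belongs to $\cD$.
\item For every rank $s\subseteq\rho(p)$, some extension of $p$ of rank $s$ belongs to $\cD$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dense}
Assume that the ranks are linearly ordered, and let $R\subseteq\cM$. Then some type of rank $\cK$ belongs to an $R$-dense family or to an $(\cM\setminus R)$-dense family.
\end{lemma}

\begin{proof}
By induction on the ordinal $\alpha$, call a type \emph{$\alpha$-bad} if it has a refinement $q$ satisfying one of the following:
\begin{enumerate}[label=(\alph*)]
\item $q(\cM)\cap R=\emptyset$.
\item There is a rank $t\subseteq\rho(q)$ such that every extension of $q$ of rank $t$ is $\beta$-bad for some $\beta<\alpha$.
\end{enumerate}
A type is \emph{bad} if it is $\alpha$-bad for some $\alpha$. Directly from the definition, the types which are not bad form an $R$-dense family. So we may assume that the empty type is bad. Let $\cD$ be the family of types all of whose refinements are bad.

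We claim that every bad type $p$ is realized outside $R$ and has, for each rank $s\subseteq\rho(p)$, an extension of rank $s$ in $\cD$. Let $p$ be $\alpha$-bad, as witnessed by $q$, and argue by induction on $\alpha$.

In case (a), the realizations of $q$ lie outside $R$ and every extension of $q$ belongs to $\cD$. So the claim follows from Lemma \ref{lem:ranks}(2).

In case (b), choose an extension $q_1$ of $q$ of rank $t$. The induction hypothesis for $q_1$ gives a realization outside $R$, and also the required extension when $s\subseteq t$. Otherwise $t\subseteq s$, by linearity. Let $q_2$ be any extension of $q$ of rank $s$. If $q_3$ is a refinement of $q_2$, then $t\subseteq\rho(q_3)$, and all extensions of $q_3$ of rank $t$ are bad because they extend $q$. So $q_3$ is bad. Hence $q_2\in\cD$, and the claim is proved.

The family $\cD$ satisfies (D2) by its definition. By the claim it satisfies (D1) for $\cM\setminus R$ and (D3). Applying the claim to the empty type shows that $\cD$ contains a type of rank $\cK$.
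\end{proof}

\subsection{The symmetrically embedded copy}

In this subsection we fix $R\subseteq\cM$ and an $R$-dense family $\cD$ containing a type of rank $\cK$. We will construct a generic tame extension of a copy of $\cM$, and at the same time an isomorphism from that extension onto $\cM$ which sends the copy into $R$.

Let $\cN\cong\cM$ have universe $\omega$, and identify $n$ with $\{0,\dots,n-1\}$. An \emph{$n$-class} is a class of the equivalence relation on $\omega\setminus n$ given by having the same quantifier-free type over $n$. There are finitely many $n$-classes, and the age of each is a rank. Since the language is binary, a point $z$ has a definable type over $\cN$ if and only if for some $n$, and then for all larger $n$, the function $k\mapsto e(k,z)$ is constant on every $n$-class.

\begin{definition}
An \emph{$n$-approximation} is a pair $(\cS,h)$ satisfying the following.
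\begin{itemize}
\item $\cS=\cN\cup J$ is admissible, where $J$ is finite and disjoint from $\cN$.
\item For each $w\in J$, the function $k\mapsto e(k,w)$ is constant on every $n$-class.
\item $h$ is an embedding of the substructure $n\cup J$ into $\cM$, and $h[n]\subseteq R$.
\item For each $n$-class $c$, the type $p_c$ over $h[n\cup J]$ given by
\[p_c(h(w)):=e(k,w)\qquad(k\in c)\]
belongs to $\cD$ and has rank $\age(c)$.
\end{itemize}
\end{definition}

A $0$-approximation exists. Take $p\in\cD$ of rank $\cK$, let $J$ be a copy of its domain, and give every point of $\cN$ the type $p$ over $J$. Note also that the first three clauses already imply
\begin{equation}\label{eq:lower}
\age(c)\subseteq\rho(p_c),
\end{equation}
because the substructure $n\cup J\cup c$ is admissible.

\begin{lemma}\label{lem:addpoint}
Let $(\cS,h)$ be an $n$-approximation. Let $\cS'=\cS\cup\{z\}$ be an admissible one-point extension in which $k\mapsto e(k,z)$ is constant on every $n$-class. Then for every embedding $h'\supseteq h$ of $n\cup J\cup\{z\}$ into $\cM$, the pair $(\cS',h')$ is an $n$-approximation.
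\end{lemma}

\begin{proof}
The new type $p'_c$ of an $n$-class $c$ extends $p_c$. By \eqref{eq:lower},
\[\age(c)\subseteq\rho(p'_c)\subseteq\rho(p_c)=\age(c).\]
So $p'_c$ is a refinement of $p_c$, and it belongs to $\cD$ by (D2).
\end{proof}

\begin{lemma}\label{lem:nextlevel}
Every $n$-approximation extends to an $(n+1)$-approximation.
\end{lemma}

\begin{proof}
Let $d_0:=\{n\}$, and let $d_1,\dots,d_m$ be the $(n+1)$-classes. Each $d_i$ is contained in an $n$-class. So its points determine a type $p_i\in\cD$ over $E:=h[n\cup J]$, with $\age(d_i)\subseteq\rho(p_i)$. Before defining $h(n)$, we lower the rank of $p_i$ to $\age(d_i)$ for $i=1,\dots,m$ in turn, updating $\cS$, $J$, $h$, $E$ and the types at each step.

At step $i$, use (D3) to choose an extension $q\in\cD$ of $p_i$ of rank $\age(d_i)$, say over $E'\supseteq E$. Add to $J$ a copy of $E'\setminus E$, related to $n\cup J$ so that $h$ extends to an isomorphism onto $E'$. Relate the new points to $d_i$ as $q$ prescribes, and make them non-adjacent to $d_j$ for all $j\neq i$, including $j=0$.

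An irreducible set containing a new point is contained in $n\cup J\cup d_i$, for the enlarged $J$. This substructure is admissible, since $\age(d_i)=\rho(q)$. By Remark \ref{rem:irreducible}, the enlarged $\cS$ is admissible. The type $p_i$ has been replaced by $q$. By Lemma \ref{lem:ranks}(1), every other $p_j$ has been replaced by a refinement, so it keeps its rank and remains in $\cD$.

After these $m$ steps, use (D1) to choose $h(n)\in p_0(\cM)\cap R$. Then $h$ is an embedding of $(n+1)\cup J$, and the first three clauses of the definition hold at level $n+1$. For $i\ge1$, the type $p_{d_i}$ over $E\cup\{h(n)\}$ extends $p_i$, which has rank $\age(d_i)$. By \eqref{eq:lower} it is a refinement of $p_i$. So it belongs to $\cD$ and has rank $\age(d_i)$.
\end{proof}

\begin{proposition}\label{prop:construction}
$R$ contains a copy of $\cM$ of which $\cM$ is a generic tame extension.
\end{proposition}

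\begin{proof}
We construct an increasing sequence $(\cS_n,h_n)_{n<\omega}$, where $(\cS_n,h_n)$ is an $n$-approximation. We pass from one level to the next by Lemma \ref{lem:nextlevel}. Before doing so, we perform finitely many tasks of the following two kinds on the current approximation $(\cS,h)$.

\emph{First kind.} A point $w\in\cM$ is given, and is to be put in the range of $h$. If it is not already there, add to $\cS$ a point $z$ which is related to $n\cup J$ as $w$ is to $h[n\cup J]$, and is adjacent to no point of $\omega\setminus n$. This is a free amalgam over $n\cup J$, so it is admissible. Put $h(z):=w$ and apply Lemma \ref{lem:addpoint}.

\emph{Second kind.} A set $F\subseteq J$ and a tame one-point extension $\cN\cup F\cup\{z\}$ of $\cN\cup F$ are given, and $n$ is so large that $k\mapsto e(k,z)$ is constant on every $n$-class. Form the free amalgam of this extension with $\cS$ over $\cN\cup F$. Extend $h$ to $z$ by the extension property, and apply Lemma \ref{lem:addpoint}.

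Only countably many tasks arise, and each of them can be performed at all sufficiently late stages. So we can arrange that all of them are performed. Let $\cS:=\bigcup_n\cS_n$ and $h:=\bigcup_nh_n$. Then $\cS$ is a tame extension of $\cN$, and it is generic by the tasks of the second kind. The map $h$ is an embedding of $\cS$ into $\cM$ with $h[\cN]\subseteq R$, and it is onto by the tasks of the first kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The implications (4)$\Rightarrow$(3)$\Rightarrow$(1) are immediate, and (1)$\Rightarrow$(2) is Proposition \ref{prop:necessary}. Assume (2), and let a partition of $\cM$ in two be given. By Lemma \ref{lem:dense} and Proposition \ref{prop:construction}, one of its classes contains a copy of which $\cM$ is a generic tame extension. Lemma \ref{lem:generic} now gives (4).
\end{proof}

\subsection{Application to graphs}

\begin{corollary}
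The generic $K_n$-free graph is symmetrically indivisible for every $n\geq3$, and so is every indivisible Henson directed graph.
\end{corollary}

\begin{proof}
These are limits of free amalgamation classes in a binary language. In the $K_n$-free graph, suppose a type prescribes a set of neighbors whose largest clique has $j$ vertices. Then its rank is the class of finite $K_{n-j}$-free graphs. So the ranks form a chain, and Theorem \ref{thm:positive} applies.
\end{proof}

\begin{corollary}
A countably infinite ultrahomogeneous graph is indivisible if and only if it is symmetrically indivisible.
\end{corollary}

\begin{proof}
Both properties are preserved by complementation. By the theorem of Lachlan and Woodrow \cite{LaWo80}, up to complementation the graph is the random graph, a generic $K_n$-free graph, or a disjoint union of $m$ cliques of size $n$, with $m,n\le\omega$. The first two cases are covered by Theorem \ref{thm:positive}.

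Consider the third case. If $1<n<\omega$, color one vertex of each clique red and the rest blue. If $1<m<\omega$, color one clique red and the rest blue. In neither case is there a monochromatic copy. If $m=1$ or $n=1$, then every subset is symmetrically embedded. Finally, let $m=n=\omega$. Any monochromatic copy can be shrunk to a copy which omits infinitely many points from every clique it meets, and such a copy is symmetrically embedded.
\end{proof}

\end{document}
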